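\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\wMM}{\widetilde{\MM}}
\newcommand{\bMM}{\overline{\mathcal M}}
\newcommand{\inst}{\mathcal I}
\newcommand{\mf}{\mathcal{MF}}
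\newcommand{\skss}{\mathcal S^{ss}}
\newcommand{\wskss}{\widetilde{\mathcal S}^{ss}}
\newcommand{\cubics}{\mathcal C}
\newcommand{\kr}{\mathcal K}
\newcommand{\kq}{\mathcal N}
\newcommand{\git}{/\!\!/}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Matrix factorizations on arbitrary cubic threefolds]{Matrix factorizations and semistable sheaves on arbitrary cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning, von Bothmer and Buhr described Druel's moduli space of rank $2$ sheaves on a smooth cubic threefold by skew matrices and matrix factorizations. Here we prove that on every cubic threefold, even a reducible or non-reduced one, the corresponding moduli scheme of semistable sheaves is the quotient of a scheme of matrix factorizations. This works in all multiplicities $n\le 8$, and the bound is sharp. The skew-symmetric factorizations give exactly the symplectic sheaves. These fill the whole moduli space if and only if the cubic is not determinantal and contains at most one plane.
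\end{abstract}

\maketitle

\section{Introduction and recollection about Pfaffian representations}\label{sIntro}

On a smooth cubic threefold $X$, the semistable sheaves of rank $2$ with $c_1=0$, $c_2=2$, $c_3=0$ form a smooth moduli space, a blowup of the intermediate Jacobian \cite{Dru00}, \cite{Beau02}. Comaschi \cite{Co20} observed that the resolutions of these sheaves contain a skew $6\times6$ block of linear forms. B\"ohning, von Bothmer and Buhr \cite{BBB21}, \cite{BBB22} recovered the moduli space from such blocks, as follows.

Let $R=\C[x_0,\dots,x_4]$ and let $\cubics$ be the projective space of cubic forms. By a cubic threefold we mean any scheme $X=V(F)\subset\P^4$ with $[F]\in\cubics$. Let $\skss$ be the locus of semistable points, under congruence, in the projective space of skew $6\times6$ matrices of linear forms. Let $\wskss\subset\skss\times\cubics$ be the closure of the graph of the Pfaffian, and put
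\[
\MM=\skss\git\GL_6,\qquad \wMM=\wskss\git\GL_6\subset\MM\times\cubics .
\]
We write $\wMM_X$ for the reduced fibre over $X$. A point $([M],[F])\in\wskss$ gives the sheaf
\[
\FF_M=\im\bigl(\mathrm{adj}^{\Pf}(M)\colon\OO_X(-1)^6\to\OO_X(1)^6\bigr).
\]
Finally, let $\mf^{ss}$ be the variety of triples $([A],[B],[F])$ in which
\[
A\colon R(-3)^2\oplus R(-2)^6\to R^2\oplus R(-1)^6
\]
and $B$ are skew, $[AB]=[BA]=[F\cdot\mathrm{id}]$, $[\Pf A]=[\Pf B]=[F^2]$, and the linear block $A_1$ of $A$ is semistable. The non-reductive group $\Gamma=\Aut(R^2\oplus R(-1)^6)$ acts on it by congruence.

The main theorem of \cite{BBB21} says that $M\mapsto\FF_M$ identifies $\wMM_X$ with Druel's space when $X$ is smooth. Our aim is to remove smoothness. Let $\bMM(n)\to\cubics$ be the relative moduli scheme \cite{Sim94} of semistable sheaves on cubic threefolds with Hilbert polynomial
\[
p_n(t)=n\binom{t+2}{3},
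\]
and let $\bMM_X(n)$ be its fibre over $X$. On an integral cubic these sheaves have rank $n/3$, and Druel's space is $\bMM_X(6)$. We prove the following.

\begin{enumerate}
\item For every cubic threefold $X$ and every $n\le8$, the scheme $\bMM_X(n)$ is the categorical quotient of a scheme of matrix factorizations of $F$ with semistable linear block. This block embeds $\bMM_X(n)$ as a closed subscheme in the moduli space of $n\times n$ matrices of linear forms. The same holds in families (Theorem \ref{tSmall}).
\item For arbitrary $n$, the open subscheme where $H^1(\EE(-1))=0$ is still a quotient of a scheme of matrix factorizations, and the linear block gives an immersion (Theorem \ref{tQuotient}). But for $n=9$ this open subscheme is not closed, whatever $X$ is (Proposition \ref{pSharp}).
\item The rule $M\mapsto\FF_M$ is a closed embedding of $\wMM$ onto an irreducible component of $\bMM(6)$. Moreover $\wMM$ is the categorical quotient of $\mf^{ss}$ by $\Gamma$ (Theorem \ref{tSkew}). This contains the surjectivity announced in \cite[Remark 2.8]{BBB21}. The image consists of the symplectic sheaves (Proposition \ref{pImage}).
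\item The embedding $\wMM_X\to\bMM_X(6)_{\mathrm{red}}$ is an isomorphism if and only if $X$ contains at most one plane and $F$ is not the determinant of a $3\times3$ matrix of linear forms (Theorem \ref{tCriterion}).
\end{enumerate}
Statements (1) and (2) are about schemes. Statement (4), like the theorem of \cite{BBB21}, is about reduced fibres, and we do not compare the non-reduced structures there.

Every cubic threefold is Pfaffian by Comaschi \cite{Co21}. Sheaves of higher rank on smooth cubics are studied through Bridgeland stability in \cite{LMS15} and \cite{FP21}. Liu and Mao \cite{LM26} develop tilt stability and Bogomolov type inequalities on singular schemes, with applications to Kuznetsov components of singular Fano threefolds. We use no stability conditions on derived categories, but Lemma \ref{lTilt} and Proposition \ref{pKronecker} are modelled on tilt stability \cite{BMT14}. The two inequalities we need are proved in the appendix. The idea of embedding sheaves into Kronecker modules is that of \'Alvarez-C\'onsul and King \cite{AK07}, who work with large twists.

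\medskip

We restate what will be used from \cite[Theorem 1.1, Proposition 2.6, Theorem 3.6]{BBB21}.

\begin{theorem}\label{tRecall}
\begin{enumerate}
\item[(a)] If $[M]\in\skss$ and $\Pf M=0$, then $M$ has rank $4$ outside a curve and has two independent linear syzygies.
\item[(b)] The rule $([A],[B],[F])\mapsto([A_1],[F])$ defines a morphism $\psi\colon\mf^{ss}\to\wskss$.
\item[(c)] If $X$ is smooth, $M\mapsto\FF_M$ gives an isomorphism $\wMM_X\simeq\bMM_X(6)$.
\end{enumerate}
\end{theorem}

It remains to fix conventions. For a coherent sheaf $\FF$ on $X$ define integers $m,\delta,\kappa$ by
\[
\chi(\FF(t))=m\binom{t+2}3+\delta\binom{t+1}2+\kappa t+\chi(\FF).
\]
They are additive, and $\FF(1)$ has invariants $(m,\delta+m,\kappa+\delta+m)$. We call $m$ the \emph{multiplicity} and $\mu=\delta/m$ the \emph{slope}. \emph{Pure} means pure of dimension $3$, and \emph{(semi)stable} without a prefix refers to Gieseker stability. A pure sheaf has a filtration with pure $\mu$-stable quotients of non-increasing slopes, and these quotients are unique in codimension $1$ \cite[\S1.6]{HL10}. We call them its \emph{$\mu$-factors}, and their slopes its \emph{slopes}. The letter $S$ denotes a section of $X$ by a linear form that does not divide $F$. For pure $\FF$ we have $\kappa(\FF)=\chi(\FF_S)$. We use four standard facts.

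\begin{enumerate}
\item[(F1)] Put $\eta_1=\eta_2=1$ and $\eta_3=0$. A hypersurface $Y\subset\P^4$ of degree $d$ inside $X$ has $\delta(\OO_Y)=\eta_d$. The structure sheaf of a surface $S'\subset S$ of degree $d$ has invariants $(0,d,\eta_d)$. So $\OO_X$ is $\mu$-stable, with invariants $(3,0,1)$, and subsheaves of $\OO_S$ have $\kappa\le0$.
\item[(F2)] Consequently, a saturated subsheaf of $\OO_X^k$ with $\delta\geq0$ is a trivial summand. If $\FF$ is $\mu$-semistable of slope $0$, then $H^0(\FF)\otimes\OO_X\to\FF$ is injective.
\item[(F3)] We have $H^i(\FF)^*=\Ext_X^{3-i}(\FF,\OO_X(-2))$. So the derived dual of $\FF$ has invariants $(m,-\delta,\kappa-\delta)$. If $\FF$ is pure, then $\dim\sExt^i_X(\FF,\OO_X)\le2-i$ for $i>0$. Thus $\FF^\vee=\sHom(\FF,\OO_X)$ has the opposite slopes, and $\kappa(\FF^\vee(-1))\ge\kappa(\FF)$.
\item[(F4)] Let $\pi\colon X\to\P^3$ be a finite linear projection. Then $\delta(\FF)=c_1(\pi_*\FF(1))$, and a pure sheaf $\FF$ is arithmetically Cohen--Macaulay (ACM) if and only if $\pi_*\FF$ is a sum of line bundles. If $\FF$ is reflexive and $H^1_*(\FF_S)=0$, then $\FF$ is ACM and sections of $\FF_S(j)$ lift to $X$.
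\end{enumerate}

\section{Matrix factorizations of instanton type}\label{sMF}

In this section $n\ge1$ is arbitrary. Let $\kr_n$ be the affine space of $n\times n$ matrices of linear forms, viewed as maps $M\colon W_1\to W_2\otimes R_1$. A \emph{submodule} of $M$ is a pair of subspaces with $M(W_1')\subset W_2'\otimes R_1$. The matrix is \emph{semistable} if $\dim W_1'\le\dim W_2'$ for all submodules, and \emph{stable} if equality holds only for the two trivial ones. The quotient $\kq_n=\kr_n^{ss}\git(\GL_n\times\GL_n)$ is projective, and the closed orbits are those of direct sums of stable matrices \cite{Kin94}. Put
\[
a=\lfloor n/3\rfloor,\qquad P_0=R^a\oplus R(-1)^n,\qquad P_1=P_0^*(-3)=R(-3)^a\oplus R(-2)^n .
\]

\begin{definition}
Let $\mf_n\to\cubics$ be the scheme of pairs $(A,[B:F])$, where $F\ne0$ is a cubic form and $A\colon P_1\to P_0$ and $B\colon P_0(-3)\to P_1$ satisfy $AB=BA=F\cdot\mathrm{id}$. The group $\Gamma_n=\Aut P_0\times\Aut P_1$ acts on it. Let $A_1\in\kr_n$ be the linear block of $A$. We denote by $\mf_n^{ss}$ the open subscheme where $A_1$ is semistable, and by $\mf_n^\mu$ the open subscheme where the ACM sheaf $\coker A$ is $\mu$-semistable.
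\end{definition}

The sheaf $\coker A$ has slope $0$ and its dual is $\coker A^t$. So transposition preserves both open subschemes.

\begin{definition}
An \emph{instanton} on $X$ is a pure $\mu$-semistable sheaf $\EE$ of slope $0$ such that $\EE$ and $\EE(-1)$ have no cohomology. Its Hilbert polynomial is $p_n$ with $n=m(\EE)$. We put $a(\EE)=h^0(\EE^\vee)$. By (F2), $a(\EE)\le n/3$.
\end{definition}

\begin{lemma}\label{lResolution}
\begin{enumerate}
\item[(a)] A semistable sheaf $\EE$ with Hilbert polynomial $p_n$ satisfies $h^1(\EE(-1))=h^2(\EE(-1))$. If this number is zero, $\EE$ is an instanton.
\item[(b)] An instanton of multiplicity $n$ has a minimal resolution
\[
0\to R(-3)^{a(\EE)}\to R(-3)^{a(\EE)}\oplus R(-2)^n\to R(-1)^n\to H^0_*(\EE)\to0 .
\]
Its linear block $M_\EE\in\kr_n$ has $W_1=H^0(\EE\otimes\Omega^1(2))$ and $W_2=H^0(\EE(1))$, where $\Omega^p=\Omega^p_{\P^4}$. These two sheaves have no higher cohomology.
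\end{enumerate}
\end{lemma}

\begin{proof}
Let $\EE$ be $\mu$-semistable of slope $0$. For $q\ge1$ the space $\Hom(\EE,\Omega^q(q)|_X)$ is the kernel of the Koszul map $H^0(\EE^\vee)\otimes\Lambda^qR_1\to H^0(\EE^\vee(1))\otimes\Lambda^{q-1}R_1$. This map is injective by (F2). By Serre duality,
\begin{equation}\label{eTop}
H^3(\EE\otimes\Omega^p(p-1))=0\qquad(p=1,2,3).
\end{equation}

(a) The groups $H^0$ and $H^3$ of $\EE$ and $\EE(-1)$ vanish by semistability, and both Euler characteristics are zero. If $\EE(-1)$ has no cohomology, the Euler sequence gives $H^2(\EE)=H^3(\EE\otimes\Omega^1)=0$. Hence $H^1(\EE)=0$ too.

(b) Beilinson's monad \cite{EFS03} is a minimal complex with cohomology $\EE$ in degree $0$, whose term in degree $k$ is
\[
\bigoplus_pH^{k+p}(\EE\otimes\Omega^p(p-1))\otimes\OO_{\P^4}(1-p).
\]
The summands with $p=0,1$ vanish. The Koszul sequences give
\[
H^i(\EE\otimes\Omega^2(1))=H^{i-2}(\EE(1)),\qquad H^i(\EE\otimes\Omega^3(2))=H^{i-2}(\EE\otimes\Omega^1(2)).
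\]
By \eqref{eTop} these groups vanish for $i\ne2$. For $p=4$ we get $H^i(\EE(-2))\otimes\OO(-3)$ in degree $i-4$. This vanishes for $i\le1$ by minimality and exactness. Since $h^3(\EE(-2))=a(\EE)$, the Hilbert polynomial determines the other ranks. Now take global sections of all twists.
\end{proof}

For a point of $\mf_n$ write $A=\binom{s_1}{d_1}$ and $B=(d_2\ \ s_0)$ according to the two summands of $P_0$. We obtain a complex
\begin{equation}\label{eComplex}
0\to R(-3)^a\xrightarrow{\ d_2\ }P_1\xrightarrow{\ d_1\ }R(-1)^n
\end{equation}
on which $(s_0,s_1)$ is a null-homotopy for multiplication by $F$. Write $D^i=\sExt^i_X(-,\OO_X(-3))$ and $D=D^0$.

\begin{lemma}\label{lSheafOfMF}
Let $(A,[B:F])\in\mf_n^\mu$.
\begin{enumerate}
\item[(a)] The complex \eqref{eComplex} resolves $H^0_*(\EE)$ for an instanton $\EE$ with $M_\EE=A_1$.
\item[(b)] Let $\EE^*$ be the instanton given by $(A^t,[B^t:F])$. Then $A_1|_X$ factors as
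\[
W_1\otimes\OO_X(-2)\xrightarrow{\ u\ }\NN\xrightarrow{\ v\ }W_2\otimes\OO_X(-1)
\]
with $\NN$ ACM. The maps $v$ and $D(u)$ are injective, with cokernels $\EE$ and $\EE^*$.
\item[(c)] The kernel of the surjection $\coker(A_1|_X)\to\EE$ has dimension at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), $\OO_X^a\to\coker A$ is injective. This says that \eqref{eComplex} is exact and resolves $\EE=(\coker A)/\OO_X^a$. The sheaf $\EE$ has no subsheaf of dimension $2$, because $\coker A$ is $\mu$-semistable. It has none of smaller dimension, because \eqref{eComplex} has length $2$. So $\EE$ is pure and $\mu$-semistable, and \eqref{eComplex} gives the required vanishing.

Let $\NN=\im(A|_X)$. It meets $\OO_X^a$ trivially, so it embeds in $\OO_X(-1)^n$ with cokernel $\EE$. This embedding is $v$. We have $D(\NN)=\im(A^t|_X)$, and $D(u)$ is the corresponding embedding for $A^t$. Finally, the kernel in (c) is $\coker u=D^1(\EE^*)$, and (F3) applies.
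\end{proof}

The converse is the construction of Shamash and Eisenbud \cite{Eis80}, carried out in families.

\begin{lemma}\label{lFamilies}
Let $T$ be the spectrum of the local ring at a closed point of a scheme of finite type over $\cubics$. Each $T$-point of $\mf_n^\mu$ gives a flat family of instantons of multiplicity $n$, and every such family arises in this way. An isomorphism between the families of two $T$-points is induced by an element of $\Gamma_n(T)$ taking one point to the other.
\end{lemma}

\begin{proof}
The complex \eqref{eComplex} is exact on fibres, so it resolves a flat family. Conversely, let $\EE$ be a flat family. By Lemma \ref{lResolution}, $H^0_*(\EE)$ is flat over $T$ and commutes with base change. So the minimal resolution of the closed fibre lifts to $T$. After adding copies of $R(-3)\xrightarrow{1}R(-3)$ it has the form \eqref{eComplex}. Choose a null-homotopy $(s_0,s_1)$ for $F$ and define $A,B$ as above. Then $BA=F\cdot\mathrm{id}$, hence $AB=F\cdot\mathrm{id}$. Since $s_1d_2=F\cdot\mathrm{id}$, on each fibre $\coker A$ is an extension of $\EE$ by $\OO_X^a$. So it is $\mu$-semistable.

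A resolution is the sum of a minimal one and a trivial complex. An isomorphism of families therefore lifts to an isomorphism of the complexes \eqref{eComplex}. Two null-homotopies on one complex are related by $s_0'=s_0+d_2h$ and $s_1'=s_1-hd_1$ for some $h\colon R(-1)^n\to R^a$. This is the action of a unipotent automorphism of $P_0$.
\end{proof}

To compare the stability of $\EE$ with that of $M_\EE$ we use the additive function
\[
\lambda=\kappa+\delta .
\]
It takes the value $-2$ on $\OO_X(-1)$ and on $\OO_X(-2)$. By (F3) it is invariant under the derived functor of $D$. Proposition \ref{pBogomolov} gives $\lambda/m\le\frac12\mu(\mu+3)+\frac13$ for $\mu$-stable sheaves. Hence
\begin{equation}\label{eNegative}
\lambda(\FF)<0\quad\text{if $\FF\ne0$ is pure with all slopes in $[-2,-\tfrac12]$.}
\end{equation}

\begin{lemma}\label{lTilt}
Let $\EE$ be an instanton. Call a map $f\colon\FF\to\EE$ \emph{admissible} if $\FF$ is pure or zero, all slopes of $\FF$ are $\ge-1$, and all slopes of $\ker f$ are $\le-\frac32$. Then $\lambda(\FF)\le0$ for every admissible map. If equality holds, then $f$ is injective, $\delta(\FF)=\kappa(\FF)=0$, and $H^2(\FF_S)=0$ for every $S$.
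\end{lemma}

\begin{proof}
For an admissible map,
\begin{equation}\label{eDelta}
-m(\FF)\le\delta(\FF)\le-\tfrac32\,m(\ker f).
\end{equation}
So $m(\FF)\le3m(\EE)$. The slopes of $\FF$ lie in $[-1,0]$. By Proposition \ref{pBogomolov}, $\lambda$ attains a maximum on admissible maps. Call those attaining it maximal. The maximum is at least $\lambda(0)=0$.

\medskip
\noindent\fbox{Step 1.} \emph{If $f$ is maximal, then $H^0(\FF_S)=0$ for general $S$.} Otherwise $\FF_S$ contains $\OO_{S'}$ for a surface $S'\subset S$. Let $\FF_1\subset\FF(1)$ be the preimage of $\OO_{S'}(1)$. Then $\lambda(\FF_1)>\lambda(\FF)$ by (F1), and the slopes of $\FF_1$ are $\ge-1$. As $H^0(\EE_S)=0$, the map $f$ extends to $f_1\colon\FF_1\to\EE$. The kernel of $f_1$ lies in $(\ker f)(1)$, so its slopes are $\le-\frac12$. Divide $\FF_1$ by the part of $\ker f_1$ with slopes $>-\frac32$. This gives an admissible map, and by \eqref{eNegative} it does not decrease $\lambda$. This contradicts maximality.

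\medskip
\noindent\fbox{Step 2.} \emph{If $f$ is maximal and $H^2(\FF_S)\ne0$ for some $S$, there is a maximal map with smaller $\delta$.} By duality there is a nonzero map $\FF\to\OO_S(-1)$. Let $\TT$ be its image and $\FF'$ its kernel. By (F1), $\lambda(\TT)=\kappa(\TT(1))\le0$. The slopes of $\FF'$ are $\ge-2$, since $\FF(-1)\subset\FF'\subset\FF$. Let $\FF''\subset\FF'$ be the part with slopes $\ge-1$. Then $\FF''\to\EE$ is admissible, and $\lambda(\FF'')\ge\lambda(\FF')\ge\lambda(\FF)$. Maximality and \eqref{eNegative} force $\FF''=\FF'$. So $\FF'\to\EE$ is maximal and $\delta(\FF')<\delta(\FF)$.

\medskip
Now take a maximal map with $\delta$ as small as possible. By the two steps, $\kappa(\FF)=\chi(\FF_S)\le0$. Since $\delta(\FF)\le0\le\lambda(\FF)$, all three numbers vanish. So every maximal map has $\delta=\kappa=0$. It is injective by \eqref{eDelta}, and Step 2 gives the last claim.
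\end{proof}

\begin{lemma}\label{lGieseker}
An instanton $\EE$ is semistable. If $0\neq\EE'\subsetneq\EE$ is saturated with $\delta(\EE')=\kappa(\EE')=0$, then $\EE'$ and $\EE/\EE'$ are instantons. In particular, the Jordan--H\"older factors of $\EE$ are instantons.
\end{lemma}

\begin{proof}
Let $\EE'$ be saturated with $\delta(\EE')=0$. Its inclusion is admissible, so $\kappa(\EE')\le0$. Suppose $\kappa(\EE')=0$. The groups $H^0$ and $H^3$ of $\EE'$ and $\EE'(-1)$ vanish, and so does $H^1(\EE'(-1))=H^0((\EE/\EE')(-1))$. Therefore
\[
h^2(\EE'(-1))=h^2(\EE')-h^1(\EE').
\]
By Lemma \ref{lTilt}, each linear form $y$ not dividing $F$ induces a surjection $H^2(\EE'(-1))\to H^2(\EE')$. So $h^1(\EE')=0$ and these maps are bijective. Their determinant is a form in $y$ of degree $h^2(\EE')$ with finitely many zeros in the dual $\P^4$. Hence $h^2(\EE')=0$. Thus $\EE'$ and $\EE/\EE'$ are instantons, and they have the same reduced Hilbert polynomial as $\EE$.
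\end{proof}

\begin{proposition}\label{pKronecker}
If $\EE$ is an instanton, then $M_\EE$ is semistable. If $\EE$ is stable, so is $M_\EE$.
\end{proposition}

\begin{proof}
By Lemma \ref{lFamilies} we may use the notation of Lemma \ref{lSheafOfMF}. Let $(W_1',W_2')$ be a submodule, of dimensions $w_1,w_2$, and put $W_1''=W_1/W_1'$. Inside $\NN$ we have
\[
\II=u(W_1'\otimes\OO_X(-2))\ \subset\ \NN'=v^{-1}(W_2'\otimes\OO_X(-1)).
\]
Choose $\II\subset\PP\subset\NN'$ so that $\NN'/\PP$ is pure with slopes $\le-\frac32$, and $\PP/\II$ modulo torsion has slopes $>-\frac32$. Either quotient may be zero. Note that $\NN/\PP$ is pure or zero. We build two admissible maps from $\PP$.

The first is $\FF_1=(W_2'\otimes\OO_X(-1))/\PP\to\EE$. Its kernel is $\NN'/\PP$.

For the second, consider the exact sequence of complexes in degrees $0,1$
\[
0\to[W_1'\otimes\OO_X(-2)\to\PP]\to[W_1\otimes\OO_X(-2)\to\NN]\to K\to0,
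\]
where $K=[W_1''\otimes\OO_X(-2)\to\NN/\PP]$. Put $\FF_2=D^0(K)$. The derived functor of $D$ takes the middle complex to $\EE^*$. So we get exact sequences
\begin{gather*}
0\to D(\PP/\II)\to\FF_2\to\EE^*,\\
0\to D(\NN/\PP)\to(W_1'')^*\otimes\OO_X(-1)\to\FF_2\to D^1(\NN/\PP)\to0 .
\end{gather*}
By the first, $\FF_2$ is pure or zero and the kernel of $\FF_2\to\EE^*$ has slopes $<-\frac32$. By the second, $\FF_2$ has slopes $\ge-1$. So $\FF_2\to\EE^*$ is admissible.

The sheaves $D^i(\NN/\PP)$ with $i\ge2$ have finite support. Hence
\[
\lambda(\FF_1)=-2w_2-\lambda(\PP),\qquad\lambda(\FF_2)=-2(n-w_1)-\lambda(\NN/\PP).
\]
As $\lambda(\NN)=-2n$ and $m(\NN)=2n$, we find
\[
\lambda(\FF_1)+\lambda(\FF_2)=2(w_1-w_2),\qquad m(\FF_1)+m(\FF_2)=n+3(w_2-w_1).
\]
Lemma \ref{lTilt} now gives $w_1\le w_2$.

Suppose $0<w_1=w_2<n$. Both $\FF_i$ are nonzero, since their images contain the sections $W_2'$ of $\EE(1)$ and $(W_1'')^*$ of $\EE^*(1)$. By Lemma \ref{lTilt}, $\FF_1$ is a subsheaf of $\EE$ with $\delta=\kappa=0$ and $0<m<n$. Its saturation also has $\delta=\kappa=0$, as $\EE$ is semistable. By Lemma \ref{lGieseker}, $\EE$ is not stable.
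\end{proof}

By Lemmas \ref{lResolution} and \ref{lGieseker}, the instantons of multiplicity $n$ are the semistable sheaves with Hilbert polynomial $p_n$ and $H^1(\EE(-1))=0$. This condition depends only on the S-equivalence class. It defines an open subscheme $\inst(n)\subset\bMM(n)$, with fibres $\inst_X(n)$.

\begin{theorem}\label{tQuotient}
For every $n$, the rule $\EE\mapsto M_\EE$ defines a locally closed immersion $\inst(n)\to\kq_n\times\cubics$. Moreover $\inst(n)$ is the categorical quotient of $\mf_n^\mu$ by $\Gamma_n$. Both statements hold after any base change of finite type, in particular over a single cubic.
\end{theorem}

\begin{proof}
Let $h\colon Q\to\kr_n\times\cubics$ be the relative Quot scheme of quotients $\coker(M|_X)\to\EE$ with Hilbert polynomial $p_n$. Let $Z\subset Q$ be the open subscheme where $\EE$ is an instanton, $\C^n\to H^0(\EE(1))$ is bijective, and the columns of $M$ are linearly independent. By Lemma \ref{lResolution}, $Z$ represents families of instantons together with bases of $W_1$ and $W_2$.

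Let $z\in Z$ be a point, with quotient $\EE$ and kernel $\TT$. Then $\dim\TT\le1$ by Lemma \ref{lSheafOfMF}. The kernel at any other point of the fibre of $h$ through $z$ has the same Hilbert polynomial as $\TT$. It maps to zero in the pure sheaf $\EE$, so it equals $\TT$. The tangent space of the fibre is $\Hom(\TT,\EE)=0$. So the fibre is one reduced point. As $h$ is projective, it is a closed immersion over a neighbourhood of $h(z)$. With Proposition \ref{pKronecker}, this shows that $Z$ is a locally closed subscheme of $\kr_n^{ss}\times\cubics$.

Let $\partial=\overline Z\setminus Z$, the closure being taken in $\kr_n^{ss}\times\cubics$. The functor $\EE\mapsto M_\EE$ is exact and preserves stability. So the closed orbit in the closure of the orbit of $M_\EE$ is that of $M_{\mathrm{gr}\,\EE}$, and it lies in $Z$. Hence $Z$ and $\partial$ have disjoint images in $\kq_n\times\cubics$. It follows that $Z$ is closed in the preimage of the open complement of the image of $\partial$. In characteristic zero, the good quotient $Z\git(\GL_n\times\GL_n)$ is then a locally closed subscheme of $\kq_n\times\cubics$. It corepresents the functor of instantons, so it is $\inst(n)$.

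By Lemma \ref{lFamilies}, the morphism $\mf_n^\mu\to Z$ has Zariski local sections. By the same lemma, the two projections from $\mf_n^\mu\times_Z\mf_n^\mu$ differ locally by the action of $\Gamma_n$. So a $\Gamma_n$-invariant morphism descends uniquely to $Z$. There it is invariant under $\GL_n\times\GL_n$, and it descends to $\inst(n)$. All these steps commute with base change.
\end{proof}

\section{The connection to semistable sheaves}\label{sSmall}

Proposition \ref{pKronecker} gives $\mf_n^\mu\subset\mf_n^{ss}$. In this section we show that this inclusion and the inclusion $\inst(n)\subset\bMM(n)$ are equalities for $n\le8$.

\begin{lemma}\label{lBlock}
If $n\le8$, then $\mf_n^\mu=\mf_n^{ss}$.
\end{lemma}

\begin{proof}
Here $a\le2$. Suppose that $\GG=\coker A$ has a saturated subsheaf $\GG'$ with $\delta(\GG')>0$. We must show that $A_1$ is not semistable. The Hilbert series of $\GG$ gives
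\[
\HH:=\pi_*\GG(1)=\OO(1)^a\oplus\OO^{n+a}\oplus\OO(-1)^a
\]
on $\P^3$. The subsheaf $\HH'=\pi_*\GG'(1)$ is saturated and has $c_1>0$. Its image $\VV$ in $\OO^{n+a}\oplus\OO(-1)^a$ has $c_1\le0$. So $\HH'\cap\OO(1)^a$ is saturated with $c_1>0$. As $a\le2$, it is a summand $\OO(1)^\rho$. Thus $\HH'=\OO(1)^\rho\oplus\VV$, with $\VV$ reflexive and $-\rho<c_1(\VV)\le0$.

\medskip
\noindent\fbox{Case 1: $c_1(\VV)=0$.} Then $\VV\subset\OO^{n+a}$, and a general projection maps $\VV$ isomorphically onto some $\OO^p$. So $\HH'$ is a direct summand of $\HH$, and both $\GG'$ and $\GG/\GG'$ are ACM.

\medskip
\noindent\fbox{Case 2: $c_1(\VV)=-1$.} Then $\rho=a=2$ and $\VV$ is saturated. We claim that we may assume $\VV\simeq\OO^p\oplus\OO(-1)$. If $\VV\not\subset\OO^{n+2}$, then $\VV\cap\OO^{n+2}$ has $c_1=0$ and corank $1$ in $\VV$. It is a trivial summand, and the claim follows. If $\VV\subset\OO^{n+2}$, the general fibres of $\VV$ sweep out a linear subspace of a Grassmannian in its Pl\"ucker embedding. So either they contain a fixed subspace of codimension $1$, or their annihilators do. The first alternative gives the claim. In the second we replace $A$ by $A^t$ and $\GG'$ by $(\GG/\GG')^\vee$. This replaces $\HH$ by its dual and $\VV$ by its annihilator.

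\medskip
In both cases $\HH'\simeq\OO(1)^\rho\oplus\OO^p\oplus\OO(-1)^b$ with $\rho>b$. Put $G'=H^0_*(\GG')\subset G=H^0_*(\GG)$. The module $G/G'$ has projective dimension $1$ in Case 1 and vanishes in degrees $\le0$ in Case 2. So $\Tor_2^R(G/G',\C)_j=0$ for $j\le2$, and
\[
\Tor_1^R(G',\C)_j\to\Tor_1^R(G,\C)_j
\]
is injective for $j\le2$. In particular the Betti number $\beta_{1,1}(G')$ is zero. The module $G'$ has projective dimension $1$ and Hilbert series $(\rho+pt+bt^2)/(1-t)^4$. Therefore
\[
\beta_{1,2}(G')\ge p-b>p-\rho=\beta_{0,1}(G').
\]
Lift $G'\subset G$ to the minimal resolutions. The images of $\Tor_1(G',\C)_2$ in $W_1$ and of $\Tor_0(G',\C)_1$ in $W_2$ form a submodule that destabilizes $A_1$.
\end{proof}

\begin{lemma}\label{lVanishing}
If $n\le8$, every semistable sheaf $\EE$ on $X$ with Hilbert polynomial $p_n$ is an instanton.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lResolution} and Serre duality give a non-split extension
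\[
0\to\OO_X(-1)\to\FF\to\EE\to0 .
\]
The sheaf $\FF$ has invariants $(n+3,-3,1)$ and slopes in $[-1,0]$. A $\mu$-stable quotient of slope $-1$ would receive a nonzero map from $\OO_X(-1)$. Its double dual would then be $\OO_X(-1)$, and the extension would split. So all slopes are $>-1$.

Let $\FF_0\subset\FF$ be the part of slope $0$. The kernel of $\FF_0\to\EE$ has $\delta\geq0$ and lies in $\OO_X(-1)$, so it is zero. Semistability of $\EE$ gives $\kappa(\FF_0)\le0$. Now $\FF/\FF_0$ has $m\le11$, $\delta=-3$, $\kappa\ge1$ and slopes in $(-1,0)$. This contradicts Proposition \ref{pExcess}(b).
\end{proof}

\begin{theorem}\label{tSmall}
Let $n\le8$. Then $\bMM(n)$ is the categorical quotient of $\mf_n^{ss}$ by $\Gamma_n$, and the linear block defines a closed embedding $\bMM(n)\to\kq_n\times\cubics$. Both statements hold after any base change of finite type. In particular they hold for the scheme $\bMM_X(n)$, for every cubic threefold $X$.
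\end{theorem}

\begin{proof}
Combine Theorem \ref{tQuotient} with Lemmas \ref{lBlock} and \ref{lVanishing}. The immersion is closed because $\bMM(n)$ is projective over $\cubics$.
\end{proof}

It follows that for $n\le 8$ the scheme $Z$ in the proof of Theorem \ref{tQuotient} is closed in $\kr_n^{ss}\times\cubics$.

\begin{proposition}\label{pSharp}
Let $n\ge9$, and assume that $3$ divides $n$ or that $X$ contains a hyperplane. Then $\inst_X(n)$ is not closed in $\bMM_X(n)$.
\end{proposition}

\begin{proof}
Let $C$ be a general plane section of $X$. For $\LL$ near $\OO_C$ in the one-dimensional group $\Pic^0(C)$, put
\[
\EE_\LL=\ker\bigl(H^0(\LL(1))\otimes\OO_X\to\LL(1)\bigr).
\]
This is a flat family of $\mu$-semistable sheaves with Hilbert polynomial $p_9$. As $\OO_C$ is stable, a nearby $\LL\not\simeq\OO_C$ is stable and has no cohomology. Then $\EE_\LL$ is an instanton.

For $\LL=\OO_C$ we have $H^1(\EE_\LL(-1))=\C$. It remains to see that this sheaf is stable. By (F2), its saturated subsheaves with $\delta=0$ are the kernels of $U\otimes\OO_X\to\OO_C(1)$ for subspaces $U\subset H^0(\OO_C(1))$. If $\dim U$ is $1$ or $2$, the image has degree at least $\dim U+1$. So the kernel has $\kappa<0$.

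For $n>9$ add ideal sheaves of lines, or copies of $\OO_{\P^3}(-1)$. These are instantons of multiplicity $3$ and $1$.
\end{proof}

\section{The connection to Pfaffian representations}\label{sSkew}

In this section $n=6$ and $a=2$. The first lemma is an analogue of Serman's embedding theorem for symplectic bundles \cite{Ser06}.

\begin{lemma}\label{lForget}
A skew matrix is semistable under congruence if and only if it lies in $\kr_6^{ss}$. The resulting morphism $\MM\to\kq_6$ is a closed embedding.
\end{lemma}

\begin{proof}
Semi-invariants on $\kr_6$ restrict to semi-invariants for congruence, which gives one implication. Suppose a skew $M$ is not in $\kr_6^{ss}$. Viewed as a bilinear form, it vanishes on $U_1\times U_2$ with $\dim U_1+\dim U_2>6$. So it vanishes on $(U_1\cap U_2)\times(U_1+U_2)$. Take a one-parameter subgroup with weights $-1,0,1$ on the steps of the flag $U_1\cap U_2\subset U_1+U_2\subset\C^6$. Then $M$ has a limit, while the determinant has negative weight. So $M$ is unstable under congruence.

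Write $M=\sum M_ix_i$. For a tuple $T=(T_i)$ of square matrices of equal size put $M_T=\sum M_i\otimes T_i$. The sets $\det M_T\ne0$ cover $\kr_6^{ss}$ \cite{DW00}. For skew $M$ we have $(M_T)^t=-M_{T^t}$. So the affine open sets
\[
U=\{\det M_T\cdot\det M_{T^t}\ne0\}
\]
cover the semistable skew matrices. The functions on the skew part of $U$ are generated by the entries of the $M_i$ and of the $6\times6$ blocks $Y$ of $M_T^{-1}$ and $M_{T^t}^{-1}$. Both collections of matrices are closed under transposition, up to sign. Congruence acts by $M_i\mapsto gM_ig^t$ and $Y\mapsto(g^t)^{-1}Yg^{-1}$. By the first fundamental theorem for $\GL_6$, the invariants are generated by the traces $\mathrm{tr}(M_{i_1}Y_1\cdots M_{i_k}Y_k)$. These extend to $\GL_6\times\GL_6$-invariant functions on $U$.
\end{proof}

\begin{theorem}\label{tSkew}
\begin{enumerate}
\item[(a)] For every $([M],[F])\in\wskss$, the sheaf $\FF_M$ is an instanton with linear block $M$ and support cycle $2X$. This defines a closed embedding $\wMM\to\bMM(6)$. Its image is the only irreducible component that dominates $\cubics$.
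\item[(b)] The morphism $\psi\colon\mf^{ss}\to\wskss$ has local sections everywhere, and each of its fibres lies in one $\Gamma$-orbit. Hence $\psi$ is surjective and $\wMM$ is the categorical quotient of $\mf^{ss}$ by $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $\Pf M=F$, then $\coker M$ is a sheaf on $X$ with direct image $\OO_{\P^3}(-1)^6$. So it is an instanton and $(M,[F])\in Z$. Now $Z$ is closed in $\kr_6^{ss}\times\cubics$ and $\wskss$ is reduced. Hence the cone over $\wskss$ is a subscheme of $Z$. By Theorem \ref{tSmall} and Lemma \ref{lForget}, we get $\wMM\subset\bMM(6)$ as closed subschemes of $\kq_6\times\cubics$.

Let $\EE$ be the instanton of a point $([M],[F])$. The Pfaffian adjoint kills the image of $M|_X$, so Lemma \ref{lSheafOfMF}(c) gives a surjection $\EE\to\FF_M$. If $\Pf M\ne0$, it is bijective because $M$ and its adjoint form a matrix factorization of $F$, and the support cycle is the divisor of $\det M$. If $\Pf M=0$, then by Theorem \ref{tRecall}(a) both sheaves are locally free of rank $2$ on $X$ outside a curve. As $\EE$ is pure, the map is again bijective. The last assertion follows from Theorem \ref{tRecall}(c).

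\medskip
(b) Where $\Pf M=F$, a section is given by $A=\left(\begin{smallmatrix}0&F\\-F&0\end{smallmatrix}\right)\oplus M$.

Now work over the local ring of $\wskss$ at a point with $\Pf M=0$. Lemma \ref{lFamilies} gives a factorization $(A,B)$ with $A_1=M$. The factorization $(-A^t,-B^t)$ has the same linear block, so it defines the same point of $Z$. By Lemma \ref{lFamilies}, $\gamma_0A=-A^t\gamma_1$ for some $\gamma_i\in\Aut P_i$ inducing the identity on the quotient $R(-1)^6$ of $P_0$ and on the submodule $R(-2)^6$ of $P_1$. Put $\gamma=\frac12(\gamma_0+\gamma_1^t)$. Averaging the equation with its transpose gives
\[
\gamma A=-A^t\gamma^t,\qquad\text{hence}\qquad\gamma^tB=-B^t\gamma .
\]
We check that $\gamma$ is invertible at the closed point. It is block triangular, with diagonal blocks a constant $2\times2$ matrix $g$ and the identity. By Theorem \ref{tRecall}(a), $a(\EE)=2$. So \eqref{eComplex} is minimal and $d_2$ maps into $R(-2)^6$. On $R(-3)^2$ the second equation now reads $d_2=d_2'g$, where $d_2'$ belongs to $-B^t$. Since $d_2$ is injective, so is $g$.

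Thus $(\gamma A,B\gamma^{-1})$ is a skew factorization with linear block $M$. At every point its cokernel is an extension of $\FF_M$ by $\OO_X^2$, with support cycle $4X$. So both Pfaffians are nonzero multiples of $F^2$, and we have a local section of $\psi$.

Let $A,A'$ belong to one fibre of $\psi$. By Lemmas \ref{lBlock} and \ref{lFamilies} they lie in one $\Gamma_6$-orbit. After acting by $\Gamma$ we may assume $A'=\gamma A$ with $\gamma\in\Aut P_0$. Skew-symmetry gives $\gamma A=A\gamma^t$. As in the appendix of \cite{BBB21}, choose a square root $\sigma$ of $\gamma$ that is a polynomial in $\gamma$. Then $A'=\sigma A\sigma^t$.

Therefore a $\Gamma$-invariant morphism on the variety $\mf^{ss}$ descends uniquely to $\wskss$, and from there to $\wMM$.
\end{proof}

From now on we regard $\wMM_X$ as a subvariety of $\bMM_X(6)$. Call an instanton $\EE$ \emph{symplectic} if its support cycle is $2X$ and there is an injective skew-symmetric map $\omega\colon\EE\to\EE^\vee$. The next statement extends Druel's classification to all cubics.

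\begin{proposition}\label{pImage}
The points of $\wMM_X$ are exactly the classes of symplectic instantons. Each of them is represented by one of the following sheaves:
\begin{enumerate}
\item[(i)] $\coker M$, with $M$ skew and $\Pf M=F$;
\item[(ii)] $\ker(H^0(\LL)\otimes\OO_X\to\LL)$, with $\LL$ a line bundle of degree $1$ on a smooth conic in $X$;
\item[(iii)] $\II_l\oplus\II_{l'}$, with $l,l'$ lines in $X$.
\end{enumerate}
If $X$ is normal, $\wMM_X$ is the locus where $c_1(\EE)=0$ in $\Cl(X)$.
\end{proposition}

\begin{proof}
The Pfaffian adjoint makes $\FF_M$ symplectic. Conversely, let $\EE$ be symplectic.

\medskip
\noindent\fbox{Case 1: $a(\EE)=0$.} Then $\EE=\coker M$ and $\EE^\vee=\coker M^t$, and they are paired by the matrix of quadrics $FM^{-1}$. The map $\omega$ is bijective, as the Hilbert polynomials agree. It is induced by some $g\in\GL_6$. The matrix of quadrics $g^tFM^{-1}$ is skew modulo $F$, hence skew. So $M(g^t)^{-1}$ is skew. Its Pfaffian defines $X$ because the support cycle is $2X$. This is type (i).

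\medskip
\noindent\fbox{Case 2: $a(\EE)>0$.} The map $\omega$ is bijective in codimension $1$, so $\EE^{\vee\vee}\simeq\EE^\vee$ has a section $s$. As $\omega(s,s)=0$, the sheaf $\EE$ has two $\mu$-factors, both equal to $\OO_X$ in codimension $1$. If $\EE$ is not stable, its Jordan--H\"older factors are therefore ideal sheaves with Hilbert polynomial $p_3$. This is type (iii).

Let $\EE$ be stable, and let $\II_Y$ be the image of a nonzero map $\EE\to\OO_X$. The kernel has $\delta=0$, so it has $\kappa<0$ by Lemma \ref{lGieseker}. Hence $Y$ is finite and $\Ext^1_X(\II_Y,\OO_X)=0$. So the inclusion of the kernel into $\OO_X$ extends to $\EE$, and we get
\[
0\to\EE\to\OO_X^2\to\LL\to0,\qquad\chi(\LL(t))=2t+2,\qquad H^*(\LL(-1))=0 .
\]
The sheaf $\LL$ has no quotient $\OO_l$, since that would give a nonzero map $\EE\to\II_l$. It has no subsheaf $\OO_l$ either, since the quotient would be of the same kind. Suppose its support contains a line $l$. Then $\sHom(\OO_l,\LL)$ is a nonzero vector bundle on $l$, and the quotient of $\LL$ by it embeds in $\LL(1)^3$. If it has rank $2$, then $\LL=\OO_l^2$, which is excluded. If it is $\OO_l(c)$, then $c<0$ and the quotient is $\OO_{l'}(-c)$. But then $\OO_{l'}$ embeds in $\LL$, which is also excluded. So the support is a smooth conic, and $\EE$ has type (ii).

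\medskip
Sheaves of type (i) lie in $\wMM_X$. Those of types (ii) and (iii) have the form $\ker(\OO_X^2\to\LL)$. Fix $\LL$ and let $X$ vary among the cubics containing its support. We obtain a flat family of instantons whose general member lives on a smooth cubic. That member lies in $\wMM$ by Theorem \ref{tRecall}(c), and $\wMM$ is closed.

Finally, on a normal $X$ the map $\omega$ is a nonzero map from $\det\EE$ to $\OO_X$. As $\det\EE$ has degree $0$, such a map exists if and only if $c_1(\EE)=0$.
\end{proof}

Call $X$ \emph{determinantal} if $F$ is the determinant of a $3\times3$ matrix of linear forms. This holds if $F\in(u_1,u_2)(v_1,v_2)$ for linear forms $u_i,v_j$. So it holds if $X$ is singular along a plane, or contains two planes meeting in just a point. It also holds for cones over plane cubics. An integral non-normal cubic is singular along a plane. Hence an integral cubic that is not determinantal is normal and has no curve of triple points. Its general hyperplane section has only Du Val singularities and contains finitely many lines. For these surfaces and their Picard lattices we refer to \cite[Chapters 8 and 9]{Dol12}.

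\begin{lemma}\label{lTwoPlanes}
Let $X$ be integral and not determinantal. If $X$ contains two planes, it carries an instanton of rank $2$ with $c_1\ne0$.
\end{lemma}

\begin{proof}
The planes meet in a line, so they are $\Pi_i=V(l_0,l_i)$ for $i=1,2$, and $F=l_0q+l_1l_2l_3$. A quadric in four variables is a $2\times2$ determinant. So $q=\det N+l_3l_4$ for a linear form $l_4$ and a $2\times2$ matrix $N$ of linear forms. Let $N'$ be the adjugate of $N$, and consider the matrix of $2\times2$ blocks
\[
M=\begin{pmatrix}l_0&l_1&0\\0&N&l_3\\l_2&-l_4&N'\end{pmatrix}.
\]
The blocks commute and the block determinant is $F\cdot\mathrm{id}$. So $\EE=\coker M$ is an instanton of rank $2$ on $X$.

To compute $c_1(\EE)$, first let the nine linear forms be independent variables. Then $F$ defines a normal hypersurface in $\mathbb A^9$. Put $\Pi_3=V(l_0,l_3)$ and $Q=V(l_3,\det N)$. The divisors $\Pi_1+\Pi_2+\Pi_3$ and $\Pi_3+Q$ are principal. The quotient of $\coker M$ by its last two generators is presented by the first two block rows. It is supported on $\Pi_1\cup\Pi_3\cup Q$, with lengths $2,2,1$. So
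\[
c_1(\coker M)=2\Pi_1+2\Pi_3+Q=\Pi_1-\Pi_2 .
\]
The smooth locus of the affine cone over $X$ maps into the smooth locus of this hypersurface. Pulling back and comparing degrees gives $c_1(\EE)=\Pi_1-\Pi_2$ in $\Cl(X)$. This class is nonzero, as a line on a general hyperplane section does not move.
\end{proof}

\begin{lemma}\label{lOnePlane}
Let $X$ be integral and not determinantal. If $X$ carries an instanton $\EE$ of rank $2$ with $c_1(\EE)\ne0$, then $X$ contains two planes.
\end{lemma}

\begin{proof}
Let $S$ be the generic hyperplane section, defined over the function field $k$ of the dual $\P^4$. The restriction $\Cl(X)\to\Cl(S)$ is surjective, because the incidence variety is a projective bundle over $X$. It is injective by (F4). Let $\rho\colon\widetilde S\to S$ be the minimal resolution and $H=-K_{\widetilde S}$. For a reflexive sheaf $\FF$ on $X$, the sheaf $\widetilde\FF=\rho^*\FF_S/\text{torsion}$ is locally free, and $\chi(\widetilde\FF)=\kappa(\FF)$ \cite{AV85}. Any vector bundle $\VV$ on $\widetilde S$ that agrees with $\FF_S$ over the smooth locus satisfies
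\begin{equation}\label{eResolve}
\chi(\VV)\le\chi(\rho_*\VV)\le\kappa(\FF).
\end{equation}
We claim that there is a class $\xi\in\Pic(\widetilde S)$ with $\xi H=0$, $\xi^2\ge-4$ and nonzero image in $\Cl(S)$.

\medskip
\noindent\fbox{Case 1: $\EE$ is not $\mu$-stable.} Let $\LL_1,\LL_2$ be the double duals of its $\mu$-factors, with $\LL_1\not\simeq\OO_X$. We have $\kappa(\LL_1)+\kappa(\LL_2)\ge0$, and $\kappa(\LL_2)\le1$ by Proposition \ref{pBogomolov}. So $\xi=c_1(\widetilde\LL_1)$ satisfies $1+\xi^2/2=\kappa(\LL_1)\ge-1$.

\medskip
\noindent\fbox{Case 2: $\EE$ is $\mu$-stable.} Then $a(\EE)=0$, so $\EE$ is ACM. The sheaf $\sEnd_0(\EE)$ of traceless endomorphisms is self-dual of rank $3$ and has no sections. A saturated subsheaf $\LL$ of rank $1$ with $\delta\ge0$ gives a map $\EE\otimes\LL\to\EE$ that is bijective in codimension $1$. So $\delta(\LL)=0$, and $\LL$ is split off by the trace form. It follows that $\sEnd_0(\EE)$ is a sum of reflexive $\mu$-stable sheaves of slope $0$ other than $\OO_X$. Its multiplicity is $9$, so $\kappa(\sEnd_0(\EE))\le0$ by Proposition \ref{pExcess}(a). Put $\xi=c_1(\widetilde\EE)$. From $\chi(\widetilde\EE)=0$ we get $c_2(\widetilde\EE)=2+\xi^2/2$. By \eqref{eResolve},
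\[
0\ge\chi(\sEnd_0(\widetilde\EE))=3+\xi^2-4c_2(\widetilde\EE)=-5-\xi^2 .
\]
As $\xi^2$ is even, the claim follows.

\medskip
Over $\bar k$, the orthogonal complement of $H$ is the negative definite lattice $E_6$. So $\xi^2$ is $-2$ or $-4$.

Suppose $\xi^2=-2$, and let $\LL\not\simeq\OO_X$ be the corresponding reflexive sheaf on $X$. By \eqref{eResolve}, $\chi(\LL_S(-1))=\chi(\LL_S)\ge0$. The groups $H^0$ and $H^2$ of these two sheaves vanish, so they have no cohomology. Thus the direct image of $\LL_S$ under a finite linear projection is $\OO_{\P^2}(-1)^3$. By (F4), $\pi_*\LL=\OO_{\P^3}(-1)^3$. Then $\LL$ is the cokernel of a $3\times3$ matrix of linear forms, and $X$ is determinantal. This is excluded.

So $\xi^2=-4$. The $270$ vectors of this square form one orbit of the Weyl group. There are also $27\cdot10$ ordered pairs of classes $(e_1,e_2)$ with $e_i^2=-1$ and $e_iH=e_1e_2=1$. Hence $\xi=e_1-e_2$ for exactly one such pair, and both $e_i$ are Galois invariant. Each $e_i$ contains a unique effective divisor, which maps to a line $l_i\subset S$ defined over $k$. The classes of $l_1$ and $l_2$ in $\Cl(S)$ differ. The sheaf $\OO_S(l_i)$ is ACM, being dual to the ideal of a line. By (F4), its section lifts to the corresponding reflexive sheaf on $X$. So $X$ contains two distinct effective divisors of degree $1$.
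\end{proof}

\begin{theorem}\label{tCriterion}
Let $X$ be any cubic threefold. The closed embedding
\[
\wMM_X\to\bMM_X(6)_{\mathrm{red}},\qquad([M],[F])\mapsto\FF_M,
\]
is an isomorphism if and only if $X$ is not determinantal and contains at most one plane.
\end{theorem}

\begin{proof}
Suppose that $X$ is determinantal or not integral. In the second case it contains a hyperplane, hence many planes. In both cases $X$ carries an instanton $\GG$ with $\pi_*\GG=\OO_{\P^3}(-1)^3$: take the cokernel of the $3\times3$ matrix, or three copies of $\OO(-1)$ on the hyperplane. If the direct image of a sheaf is a sum of copies of $\OO_{\P^3}(-1)$, the same holds for its $\mu$-factors. So $\GG\oplus\II_l$, with $l$ a line, has exactly one $\mu$-factor equal to $\OO_X$ in codimension $1$. The sheaves in Proposition \ref{pImage} have none or two. Hence the embedding is not surjective.

If $X$ is integral and not determinantal, apply Proposition \ref{pImage} and Lemmas \ref{lTwoPlanes} and \ref{lOnePlane}.
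\end{proof}

\appendix

\section{Two inequalities for stable sheaves}\label{sAppendix}

We prove two bounds for $\kappa$ on an arbitrary cubic threefold. The first is Bogomolov's inequality, which is classical for smooth $X$. The method, elementary modification along a divisor combined with induction, is familiar from Langer \cite{Lan04}. See Koseki \cite{Kos20} for smooth hypersurfaces and \cite{LM26} for general projective schemes.

Let $\FF$ be $\mu$-stable. Its \emph{excess} is $\varepsilon(\FF)=\kappa(\FF(j))$, where $j$ is chosen with $\mu(\FF(j))\in[-1,0]$. If there are two choices, they give the same value. By (F3), $\varepsilon(\FF^\vee)\ge\varepsilon(\FF)$.

For bounded multiplicity the excess is bounded above. Indeed, let $\VV$ be the maximal destabilizing subsheaf of $\pi_*\FF$. The subsheaf of $\FF$ that it generates is a quotient of $\VV\oplus\VV(-1)\oplus\VV(-2)$. So the slope of $\VV$ exceeds that of $\pi_*\FF$ by at most $2$. Now apply Bogomolov's inequality on $\P^3$ to the Harder--Narasimhan factors of $\pi_*\FF$.

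\begin{lemma}\label{lModify}
Let $\FF$ be $\mu$-stable with $\varepsilon(\FF)>0$. There is a twist $\GG$ of $\FF^\vee$ or $\FF^{\vee\vee}$, of slope $\mu\in(-1,0]$, with the following property. Either $\GG\simeq\OO_X$, or there are $d\in\{1,2,3\}$ and a sheaf $\GG\subset\GG_1\subset\GG(1)$ with
\[
\delta(\GG_1)=\delta(\GG)+d,\qquad\kappa(\GG_1)=\kappa(\GG)+d+\eta_d,
\]
all of whose slopes lie in the open interval $(\mu,\mu+1)$.
\end{lemma}

\begin{proof}
We may assume that $\FF$ is reflexive with slope in $(-1,0]$. Let $S$ be general. As $\chi(\FF_S)>0$, duality on $S$ shows that $\FF_S$ or $\FF^\vee(-1)_S$ has a section. In the first case take $\GG=\FF$. In the second take $\GG=\FF^\vee(-1)$ if $\mu(\FF)<0$, and $\GG=\FF^\vee$ if $\mu(\FF)=0$. Then $\GG_S$ contains $\OO_{S'}$ for a surface $S'\subset S$ of some degree $d$. Let $\GG_1\subset\GG(1)$ be the preimage of $\OO_{S'}(1)$. Its invariants are as stated, by (F1).

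If $\GG_1$ had a pure quotient of slope $\le\mu$, then $\GG$ would embed in it by stability. The quotient would be $\GG_1$ itself, whose slope is larger than $\mu$.

Suppose $\GG_1$ has a subsheaf of slope $\mu+1$. Then $\GG_1=\GG(1)$ in codimension $1$. So $\GG_S/\OO_{S'}$ has dimension at most $1$, and $0\le\kappa(\GG_S/\OO_{S'})=\delta(\GG)-\eta_d$. Hence $\delta(\GG)=0$, $S'=S$, and the quotient has finite length. As $\OO_S$ has depth $2$ and $\GG_S$ has no subsheaf of finite length, $\GG_S=\OO_S$. By (F4) the section lifts, and $\GG\simeq\OO_X$.
\end{proof}

\begin{proposition}\label{pBogomolov}
Every $\mu$-stable sheaf on $X$ satisfies $\kappa/m\le\frac12\mu(\mu+1)+\frac13$.
\end{proposition}

\begin{proof}
Put $g(x)=\frac12x(x+1)$ and $\Delta=\kappa/m-g(\mu)$. This is invariant under twisting and does not decrease under dualizing. On $\mu$-stable sheaves of multiplicity at most $m_0$ its values are discrete and bounded above. Let $\FF$ attain the maximum $\Delta_0$, and suppose $\Delta_0>\frac13$. As $g\ge-\frac18$, we have $\varepsilon(\FF)>0$. Take $\GG$ as in Lemma \ref{lModify}. Then $\Delta(\GG)=\Delta_0$, so $\GG\not\simeq\OO_X$.

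A $\mu$-factor of $\GG_1$ has slope $x\in(\mu,\mu+1)$. By strict convexity it satisfies
\[
\kappa/m\le\Delta_0+g(x)<\Delta_0+g(\mu)+(x-\mu)(\mu+1).
\]
Summing over the factors gives $\kappa(\GG_1)<\kappa(\GG)+d(\mu+1)\le\kappa(\GG)+d$. This is a contradiction.
\end{proof}

\begin{proposition}\label{pExcess}
Let $\FF$ be a pure sheaf on $X$ of multiplicity $m\le11$.
\begin{enumerate}
\item[(a)] If $\FF$ is $\mu$-stable and $\varepsilon(\FF)>0$, then $\varepsilon(\FF)=1$. Moreover, either $\FF^{\vee\vee}$ is a twist of $\OO_X$, or $\mu\notin\Z$ and $m\ge7+2\,\mathrm{dist}(\delta,m\Z)$.
\item[(b)] If all slopes of $\FF$ lie in $(-1,0)$, and $\delta(\FF)=-3$ or $\delta(\FF(1))=3$, then $\kappa(\FF)\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that (b) holds for $\FF$ if (a) holds for its $\mu$-factors. Say $\delta(\FF)=-3$; the other case is symmetric. If $\kappa(\FF)>0$, some factor has positive excess. It has $\delta=-e$ with $1\le e\le3$, and multiplicity at least $7+2e$. So $e\le2$. The other factors have total $\delta$ equal to $e-3$, hence total multiplicity at least $4-e$. This gives $m\ge11+e$, a contradiction.

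Suppose (a) fails. Among the counterexamples choose one with $m$ minimal, then with $\varepsilon$ maximal, and then, if possible, with non-integral slope. The sheaf $\GG$ of Lemma \ref{lModify} is such a counterexample too. So $\GG\not\simeq\OO_X$, and we have the modification $\GG_1$. Let $\Sigma$ be the sum of the excesses of the $\mu$-factors of $\GG_1$.

\medskip
\noindent\fbox{Case 1: $\mu=0$.} The slopes of $\GG_1(-1)$ lie in $(-1,0)$, and $\Sigma=\kappa(\GG_1(-1))=\varepsilon+\eta_d$. By our choice of counterexample, (a) holds for all its $\mu$-factors. Those of positive excess have multiplicity at least $9$, so $\Sigma\le1$. Hence $\eta_d=0$ and $\delta(\GG_1)=d=3$. This contradicts (b) for $\GG_1(-1)$.

\medskip
\noindent\fbox{Case 2: $-1<\mu<0$.} The slopes of $\GG_1$ lie in $(-1,1)$. Let $(m_+,\delta_+)$ and $(m_-,\delta_-)$ be the invariants of its parts of positive and of negative slope. Put $u=d-\delta_+$. If the positive part is nonzero, its intersection with $\GG$ has $\delta<0$. So in any case $u\ge1$. We have
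\[
\Sigma=\kappa(\GG_1)-\delta_+=\varepsilon+\eta_d+u>\varepsilon .
\]
Again (a) holds for all $\mu$-factors of $\GG_1$. At least $\Sigma\ge2$ of them have excess $1$. As $9+3>11$, these all have multiplicity $3$ and slope $0$. Thus
\[
11\ge m\ge3\Sigma+m_++m_-,
\]
and $m_+>\delta_+$ unless both vanish. This leaves three possibilities:
\begin{itemize}
\item $\Sigma=2$. Then $\varepsilon=u=1$ and $d=3$, so $\delta_+=2$ and $m_+\ge3$.
\item $\Sigma=3$ and $d\le2$. Then $\varepsilon=u=1$.
\item $\Sigma=3$ and $d=3$. Then $m_+\le2$ and $\delta_+\le1$. So $u=2$, $\varepsilon=1$ and $m_+=2$.
\end{itemize}
In each of them $\varepsilon=1$ and $3\Sigma+m_+\ge7+2u$. It follows that $m_-\le2$. Since the slopes are $>-1$, this gives $m_-\ge-2\delta_-$. Finally $-\delta(\GG)=u-\delta_-$, so $m\ge7-2\delta(\GG)$. Thus $\GG$ satisfies (a), a contradiction.
\end{proof}

\end{document}
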